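\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Hall ratio and fractional chromatic number\\ of $d$-directional segment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $d$-DIR be the class of intersection graphs of plane segments with at most $d$ slopes. Duraj, Kang, La, Narboni, Pokr\'yvka, Rambaud and Reinald proved that the largest chromatic number of a graph in $d$-DIR with clique number $\omega$ is $f(d,\omega)=d\omega$ for even $\omega$ and $f(d,\omega)=d(\omega-1)+1$ for odd $\omega$. They asked whether the same values are reached by the fractional chromatic number or the Hall ratio. We settle this for all $d$ and $\omega$. There are $n$-vertex graphs in $d$-DIR with clique number $\omega$ and independence number $(1+o(1))n/f(d,\omega)$, so both parameters have supremum $f(d,\omega)$. For $d,\omega\ge2$, neither supremum is attained. Furthermore, we show that the slopes cannot be prescribed: for $d$ evenly spaced directions and fixed $\omega$, the chromatic number is $O((\log d)^3)$.
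\end{abstract}

\section{Introduction}

The most elementary reason for a graph to need many colours, after a large clique, is the absence of a large independent set. Two standard parameters measure this. The \emph{Hall ratio} $\rho(G)$ is the maximum of $|V(H)|/\alpha(H)$ over the nonempty subgraphs $H$ of $G$, where $\alpha$ is the independence number. The \emph{fractional chromatic number} $\chi_f(G)$ is, by linear programming duality, the largest total weight of a nonnegative weighting of $V(G)$ in which each independent set has weight at most $1$. We always have $\omega(G)\le\rho(G)\le\chi_f(G)\le\chi(G)$. Once the $\chi$-binding function of a class is known, one may ask how far down this chain its lower bound survives.

Intersection graphs of segments in the plane are a good illustration. Pawlik, Kozik, Krawczyk, Laso\'n, Micek, Trotter and Walczak~\cite{PKK} answered a question of Erd\H{o}s by constructing triangle-free segment graphs of arbitrarily large chromatic number. More than a third of the vertices in each of their graphs form an independent set. Nevertheless, Walczak~\cite{Wal} showed, by weighting these graphs, that the Hall ratio of triangle-free segment graphs is unbounded too.

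Bounding the number of slopes restores $\chi$-boundedness. Write \emph{$d$-DIR} for the class of intersection graphs of finite families of segments with at most $d$ slopes. Extending the case $d=2$, due to Kostochka and Ne\v{s}et\v{r}il~\cite{KN}, Duraj, Kang, La, Narboni, Pokr\'yvka, Rambaud and Reinald~\cite{DKL} proved that the $\chi$-binding function of this class is
\[
f(d,\omega)=\begin{cases} d\omega & \text{for even $\omega$,}\\ d(\omega-1)+1 & \text{for odd $\omega$.}\end{cases}
\]
They asked whether their lower bounds hold for $\chi_f$ or $\rho$, and specifically whether $\chi_f\ge d\omega$ or $\rho\ge d\omega$ is possible for every $d$ and even $\omega$.

The closest earlier results concern two slopes. Bhattacharya, Dvo\v{r}\'ak and Noorizadeh~\cite{BDN} showed that the bound $2\omega$ cannot be lowered in the fractional setting. Caoduro, Cslovjecsek, Pilipczuk and W\k{e}grzycki~\cite{CCPW} proved that the least independence number of a triangle-free $n$-vertex graph in $2$-DIR is $n/4+\Theta(\sqrt n)$. If $d=1$ or $\omega=1$, then the graphs are perfect and $f(d,\omega)=\omega$. Our main theorem answers the question in all remaining cases.

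\begin{theorem}\label{thm:main}
Fix integers $d,\omega\ge2$.
\begin{enumerate}
\item[(a)] For every sufficiently large $n$, there is an $n$-vertex graph $G$ in $d$-DIR with clique number $\omega$ and
\[
\alpha(G)\le\frac{n}{f(d,\omega)}+O\!\left(\frac{n}{(\log n)^{1/d}}\right).
\]
\item[(b)] Every graph $G$ in $d$-DIR with clique number at most $\omega$ satisfies $\chi_f(G)<f(d,\omega)$.
\end{enumerate}
Hence, over the graphs in $d$-DIR with clique number $\omega$, both $\rho$ and $\chi_f$ have supremum $f(d,\omega)$, and neither attains it.
\end{theorem}

\noindent
Since $\chi(G)$ is an integer and is at least $n/\alpha(G)$, part~(a) implies the lower bound of~\cite{DKL}.

Our construction, like that of~\cite{DKL}, chooses slopes that tend rapidly to zero. One would like to remove this restriction and obtain the same bounds for \emph{every} set of $d$ slopes. For $d\le3$ an affine map does so, but from four slopes on the class of graphs depends on the choice of slopes~\cite{CKNP}. We show that the stronger statement is far from true. Given an integer $D\ge2$, call a family of segments \emph{$D$-separated} if any two of its members are parallel or span lines that meet at an angle of at least $\pi/D$.

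\begin{theorem}\label{thm:separated}
For every $\omega$ there is a constant $C_\omega$ such that, for every $D\ge2$, the intersection graph of a $D$-separated family of segments with clique number at most $\omega$ has chromatic number at most $C_\omega(\log D)^3$.
\end{theorem}

\noindent
For $d$ evenly spaced directions and fixed $\omega\ge 2$, this replaces the linear bound $f(d,\omega)$ by $O((\log d)^3)$. It also shows that every family with clique number $\omega$ and chromatic number $f(d,\omega)$ has two distinct directions at an angle of $\exp(-\Omega(d^{1/3}))$.

Let us outline the proof of Theorem~\ref{thm:main}(a). We use the probes of~\cite{PKK}, and the pillars and touching pairs of segments of~\cite{DKL}. From~\cite{Wal} we take the idea of bounding the weight of an independent set by the proportion of probes that it meets. An averaging argument over the pillars lets us add a new slope of total weight $2$ while hardly increasing the maximum weight of an independent set. This step loses a factor of $3$ in the bound by probes. We recover that factor by nesting copies of the configuration with suitably unequal weights, which needs no further slope. Touching segments always receive equal weights, and this allows us to turn weights into multiplicities at the end.

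The paper is organised as follows. Section~\ref{sec:prelim} sets up weighted configurations. Section~\ref{sec:weighted} contains the triangle-free weighted construction, and Section~\ref{sec:lower} derives Theorem~\ref{thm:main}(a) from it. We prove Theorem~\ref{thm:main}(b) in Section~\ref{sec:strict} and Theorem~\ref{thm:separated} in Section~\ref{sec:separated}. Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Segments and couples}

Segments are closed and have positive length; the length of $s$ is $|s|$. Families of segments are finite multisets, and $G(\Ss)$ is the intersection graph of a family $\Ss$. The segments of one slope induce an interval graph, which is perfect. Logarithms are to base $2$ unless indicated.

A \emph{couple} consists of two collinear segments, its \emph{halves}, with exactly one point in common. A family of segments partitioned into couples is \emph{regular} if its intersection graph is triangle-free and any two intersecting segments from different couples are non-parallel and meet at a point interior to both. In particular, distinct parallel couples are disjoint.

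\subsection{Weighted configurations}

Let $\Ss$ be a family of segments in the interior of $\Uu=[0,1]^2$. A \emph{probe} for $\Ss$ is a rectangle $P=[a,1]\times[b,c]\subseteq\Uu$ of positive area such that the segments meeting $P$ are pairwise disjoint, meet both horizontal sides of $P$, and avoid its left side. A \emph{root} of $P$ is a rectangle $[a,a']\times[b,c]$, with $a<a'<1$, that meets no segment. Every probe has a root.

A \emph{configuration of rank $k$} is a tuple $\Cc=(\Ss,w,\Pp,\mu)$ in which
\begin{itemize}
\item $\Ss$ is a regular family in the interior of $\Uu$ with exactly $k$ slopes;
\item $w$ gives each couple a positive weight, and the couples of each slope have total weight $1$;
\item $\Pp$ is a set of pairwise disjoint probes for $\Ss$, with $|\Pp|>|\Ss|$; and
\item $\mu$ is a probability distribution on $\Pp$, positive on every probe.
\end{itemize}
The \emph{size} of $\Cc$ is $|\Pp|$. Each half of a couple inherits the full weight of that couple, so $w(\Ss)=2k$.

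For an independent set $I$ of $G(\Ss)$, let $h(I)$ be the $\mu$-measure of the set of probes that meet a member of $I$. We say that $\Cc$ is \emph{$(\kappa,\eta)$-tight} if every independent set $I$ satisfies
\[
w(I)\le\min\{1,\kappa h(I)\}+\eta .
\]
For $\delta\ge0$, a $(1+\delta,\eta)$-tight configuration is also $(1,\eta+\delta)$-tight. The empty family, with $\Uu$ as its only probe, is a $(1,0)$-tight configuration of rank $0$ and size $1$.

\subsection{Nesting configurations}

Let $\Aa$ and $\Bb$ be configurations with the same set of slopes, and let $0<\lambda<1$. We define $\Aa*_\lambda\Bb$ as follows. For every probe $P$ of $\Aa$, choose an axis-parallel square in a root of $P$, and let $\Bb_P$ be the image of $\Bb$ under the positive homothety taking $\Uu$ to this square.
\begin{itemize}
\item The segments are those of $\Aa$, with weights multiplied by $\lambda$, and those of every $\Bb_P$, with weights multiplied by $(1-\lambda)\mu_\Aa(P)$.
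\item For each probe $P$ of $\Aa$ and each probe $Q$ of $\Bb$ there is one probe, of measure $\mu_\Aa(P)\mu_\Bb(Q)$. It is the image of $Q$ in $\Bb_P$, extended to the right side of $\Uu$.
\end{itemize}
The intersection graph is the disjoint union of those of $\Aa$ and the $\Bb_P$. The probe indexed by $(P,Q)$ lies in $P$. It is met exactly by the segments of $\Aa$ that meet $P$ and, further to the left, by the copies in $\Bb_P$ of the segments that meet $Q$. If the two sizes are $p$ and $p'$, then there are $pp'$ probes and at most $(p-1)+p(p'-1)<pp'$ segments. Thus $\Aa*_\lambda\Bb$ is a configuration with the same slopes, and its size is $pp'$.

The following is a weighted form of the copying operation of~\cite{DKL}. Put $\Cc^{(1)}=\Cc$ and $\Cc^{(i+1)}=\Cc^{(i)}*_{i/(i+1)}\Cc$. In $\Cc^{(K)}$, the first copy of $\Cc$ has \emph{level} $1$, and the copies inserted when forming $\Cc^{(i)}$ have level $i$. For a probe $Q$ of $\Cc^{(K)}$, the \emph{pillar} $\Pi_i(Q)$ is the possibly empty set of segments of level $i$ that meet $Q$. The pillars $\Pi_1(Q),\dots,\Pi_K(Q)$ occur along $Q$ from right to left, in disjoint ranges of abscissae.

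\begin{lemma}\label{lem:pillars}
Let $\Cc$ be $(1,\eta)$-tight, and let $I$ be an independent set in $\Cc^{(K)}$. For a probe $Q$ of $\Cc^{(K)}$, let $N(Q)$ be the number of its pillars that contain a member of $I$. If $Q$ is drawn from the probe distribution of $\Cc^{(K)}$, then $w(I)\le \Ex[N(Q)]/K+\eta$.
\end{lemma}

\begin{proof}
Consider a copy of level $i$, and let $\theta$ be the probability that $Q$ arises from a probe of this copy. The weights in the copy are $\theta/K$ times those in $\Cc$. Conditionally on this event, $\Pi_i(Q)$ is the set of segments of the copy that meet a $\mu_\Cc$-random probe of it. Apply the tightness of $\Cc$ to each copy of level $i$. As the values $\theta$ sum to $1$, the members of $I$ of level $i$ have total weight at most $(\Pr[\Pi_i(Q)\cap I\ne\emptyset]+\eta)/K$. Summing over $i$ gives the result.
\end{proof}

\section{Lower bound for weighted triangle-free graphs}\label{sec:weighted}

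In this section, we construct nearly extremal configurations of every rank. We alternate between two operations, the first of which adds a slope.

\begin{lemma}\label{lem:slope}
Suppose that there is a $(1,\eta)$-tight configuration of rank $k$ and size $p$. Then, for every positive integer $K$, there is a $(3,\eta+1/K)$-tight configuration of rank $k+1$ and size $3Kp^K$.
\end{lemma}

\begin{proof}
Let $\Cc$ be the given configuration. We start from $\Cc^{(K)}$, write $\mu$ for its probe distribution, and call its segments \emph{old}. Choose $\gamma>0$ that is not an old slope and is less than $1/(4K)$ times the height of every probe of $\Cc^{(K)}$.

\emph{New segments.} Consider a probe $Q=[a,1]\times[b,c]$ of $\Cc^{(K)}$. Choose
\[
a<x_{K+1}<x_K<\dots<x_1<x_0<1
\]
so that, for $1\le i\le K$, the members of $\Pi_i(Q)$ meet $Q$ only at abscissae in $(x_i,x_{i-1})$. Divide $Q$ into $K$ horizontal layers of equal height. In the $j$th layer, draw the segment of slope $\gamma$ that starts at mid-height at abscissa $x_{K+1}$ and ends at abscissa $x_0$. It lies in the interior of the layer. Cut it at abscissa $x_j$ into a left half $L_j$ and a right half $R_j$, and give this couple weight $\mu(Q)/K$. Old weights are unchanged.

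The new couples are pairwise disjoint and have total weight $1$. The neighbours of $L_j$ are $R_j$ and the members of $\Pi_{j+1}(Q),\dots,\Pi_K(Q)$. The neighbours of $R_j$ are $L_j$ and the members of $\Pi_1(Q),\dots,\Pi_j(Q)$. Both neighbourhoods are independent, and every intersection of a new segment with an old one is interior to both. The family is therefore regular.

\emph{New probes.} We replace $Q$ by three probes in each layer, each of measure $\mu(Q)/(3K)$. The first is a horizontal strip of full width, strictly between the bottom of the layer and its mid-height. It meets exactly the members of the pillars of $Q$.

The other two belong to $L_j$ and $R_j$. Let $Z$ be one of these halves and $(x,y)$ its right endpoint. Take $\beta>0$ so small that $x-3\beta$ exceeds the abscissa of the left endpoint of $Z$ and no old segment meets $Q$ at an abscissa in $[x-3\beta,x]$. The probe of $Z$ is
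\[
[x-3\beta,1]\times[y-2\gamma\beta,\,y-\gamma\beta].
\]
The segment $Z$ meets both horizontal sides of this rectangle and avoids its left side. The probe of $L_j$ passes below $R_j$, and meets exactly $L_j$ and the members of $\Pi_1(Q),\dots,\Pi_j(Q)$, which are pairwise disjoint. The probe of $R_j$ meets only $R_j$. So all the new rectangles are probes, and they are pairwise disjoint. There are $3Kp^K$ of them, and there are fewer than $p^K+2Kp^K\le3Kp^K$ segments.

\emph{Tightness.} Let $I$ be independent, and split it into its old and new parts $I_{\rm old}$ and $I_{\rm new}$. Define $N(Q)$ for $I_{\rm old}$ as in Lemma~\ref{lem:pillars}, so that
\begin{equation}\label{eq:old}
w(I_{\rm old})\le\Ex[N(Q)]/K+\eta .
\end{equation}
Suppose that $\Pi_i(Q)$ and $\Pi_{i'}(Q)$ both contain members of $I$, where $i\le j<i'$. Then both $R_j$ and $L_j$ have a neighbour in $I$. Hence at least $N(Q)-1$ of the $K$ couples in $Q$ have no half in $I$, and each of the others has at most one. It follows that
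\[
w(I_{\rm new})\le\sum_Q\mu(Q)\,\frac{K-N(Q)+1}{K}=1+\frac1K-\frac{\Ex[N(Q)]}{K}.
\]
Adding~\eqref{eq:old} gives $w(I)\le1+\eta+1/K$.

If $N(Q)\ge1$, then $I$ meets all $K$ probes of the first kind in $Q$. Moreover, each $Z\in I_{\rm new}$ meets its own probe, which has measure $w(Z)/3$. By~\eqref{eq:old},
\[
3h(I)\ge\Pr[N(Q)\ge1]+w(I_{\rm new})\ge\Ex[N(Q)]/K+w(I_{\rm new})\ge w(I)-\eta. \qedhere
\]
\end{proof}

The second operation brings the factor $3$ back towards $1$ without increasing the additive error.

\begin{lemma}\label{lem:amplify}
Suppose that there is a $(3,\eta)$-tight configuration $\Aa$ of size $p$. Then, for every positive integer $m$, there is a $(1+3(2/3)^m,\eta)$-tight configuration of size $p^m$ with the same slopes.
\end{lemma}

\begin{proof}
We use induction on $m$, taking $\Aa$ itself for $m=1$. Let $\Bb$ be $(1+\delta,\eta)$-tight, with $\delta>0$ and the same slopes as $\Aa$. Put $\lambda=\delta/(3+\delta)$, so that
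\[
(1-\lambda)(1+\delta)=1+2\lambda\le1+2\delta/3 .
\]
It suffices to show that $\Aa*_\lambda\Bb$ is $(1+2\lambda,\eta)$-tight.

Let $I$ be independent. Its weight is a convex combination of weights of independent sets in $\Aa$ and $\Bb$, so $w(I)\le1+\eta$. Let $\Hh$ be the set of probes of $\Aa$ met by the part of $I$ in $\Aa$, and let $I_P$ be the independent set of $\Bb$ corresponding to the part of $I$ in $\Bb_P$. Then $h(I)=g+g'$, where
\[
g=\mu_\Aa(\Hh)\qquad\text{and}\qquad g'=\sum_{P\notin\Hh}\mu_\Aa(P)\,h_\Bb(I_P).
\]
We use $w_\Bb(I_P)\le1+\eta$ for $P\in\Hh$, and $w_\Bb(I_P)\le(1+\delta)h_\Bb(I_P)+\eta$ for $P\notin\Hh$. This yields
\[
w(I)\le\lambda(3g+\eta)+(1-\lambda)\bigl(g+(1+\delta)g'+\eta\bigr)=(1+2\lambda)(g+g')+\eta. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:weighted}
For all positive integers $d$ and $K$, there is a configuration of rank $d$ and size $2^{O_d(K^d)}$ in which every independent set has weight at most $1+2d/K$.
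\end{corollary}

\begin{proof}
Let $m=\lceil\log_{3/2}(3K)\rceil$, so that $3(2/3)^m\le1/K$. Starting from the empty configuration, apply Lemma~\ref{lem:slope} and then Lemma~\ref{lem:amplify}, and repeat. After $k$ rounds we have a $(1,2k/K)$-tight configuration of rank $k$. Its size $p_k$ satisfies $p_0=1$ and
\[
\log p_{k+1}=m\bigl(K\log p_k+\log(3K)\bigr).
\]
Therefore $\log p_d\le d\,m^dK^{d-1}\log(3K)=O_d(K^d)$.
\end{proof}

\section{Lower bound for every \texorpdfstring{$\omega$}{omega}}\label{sec:lower}

In this section, we replace weights by parallel copies, as in~\cite{Wal}, and then raise the clique number by the blow-ups of~\cite{DKL}. A touching pair cannot be replaced by a complete bipartite graph in this way, so we copy each couple as a whole.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For large $n$, Corollary~\ref{cor:weighted} with a suitable $K=\Theta((\log n)^{1/d})$ gives a configuration $(\Ss,w,\Pp,\mu)$ of rank $d$ with $|\Ss|\le\sqrt n$. Put $M=n/f(d,\omega)$ and $t=\lfloor\omega/2\rfloor$.

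Replace each couple $c$ by $\lfloor Mw(c)\rfloor$ translates of it on distinct parallel lines. By regularity, we can take the translations so small that disjoint segments have disjoint translates, and all translates of two crossing segments cross. Sending each translate to its original is a graph homomorphism, so the resulting graph is triangle-free.

Next, replace each segment by $t$ identical copies, with one exception. If $\omega$ is odd, fix one slope, and give $t+1$ copies to one half of each translated couple of that slope. The exceptional halves are pairwise disjoint, so the clique number is at most $\omega$. It equals $\omega$, since each slope has a couple of weight at least $1/\sqrt n$, and such a couple has a translate when $n$ is large.

The couples of each slope have total weight $1$. Without rounding, the number of segments would thus be $2tdM$ for even $\omega$ and $(2td+1)M$ for odd $\omega$, that is, $n$ in both cases. Rounding loses at most $\omega\sqrt n$ segments. We restore the count to $n$ with isolated segments of an existing slope, and let $G$ be the intersection graph.

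Let $J$ be an independent set of $G$ containing none of the added segments. The copies of one translated couple form a clique, so $J$ has at most $Mw(c)$ members that come from a given couple $c$. For each couple that contributes to $J$, select one of its halves that does so. The selected halves form an independent set $I$ of $G(\Ss)$, since two crossing segments cannot both contribute. Hence $|J|\le Mw(I)\le M(1+2d/K)$, and
\[
\alpha(G)\le\frac{n}{f(d,\omega)}\left(1+\frac{2d}{K}\right)+\omega\sqrt n. \qedhere
\]
\end{proof}

\section{Upper bound for the fractional chromatic number}\label{sec:strict}

In this section, we show that the colourings which prove $\chi\le f(d,\omega)$ always have room to spare. For odd $\omega$, they rely on the following lemma, which we state in the form used in~\cite{DKL}.

\begin{lemma}[{\cite[Lemma~1]{KN}}]\label{lem:KN}
A family of intervals with clique number at most $2t+1$ has a proper colouring with colours $0,1,\dots,2t$ such that every point of an interval of colour $0$ lies in at least $t+1$ intervals of the family.
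\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose that $\chi_f(G)\ge f(d,\omega)$. Then there is a weighting $w$ of total weight at least $f(d,\omega)$ in which every independent set has weight at most $1$. After deleting vertices, we may assume that $w$ is positive. Fix a representation of $G$ and a set of $d$ slopes containing all those used, and put $t=\lfloor\omega/2\rfloor\ge1$.

Colour the segments on each line properly, using $1,\dots,2t$ if $\omega$ is even and Lemma~\ref{lem:KN} if $\omega$ is odd. For each slope and each nonzero colour, the segments with this slope and colour form an independent set. For odd $\omega$, all segments of colour $0$ form one further independent set, because two intersecting ones of different slopes would give a clique of size $2t+2$. We have partitioned $V(G)$ into $f(d,\omega)$ independent sets, so each has weight exactly $1$. This remains true if we permute the nonzero colours separately on each line.

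If $\omega$ is even, let $v$ be any segment. If $\omega$ is odd, let $v$ be a segment of colour $0$, which exists because that class has weight $1$. Choose one of the $d$ slopes, $\sigma$, other than that of $v$. On each line of slope $\sigma$, the segments meeting $v$ share a point of $v$. There are at most $2t-1$ of them for even $\omega$, and at most $\omega-(t+1)=t$ for odd $\omega$. In both cases they miss a nonzero colour. Permute the nonzero colours on each such line so that they miss colour $1$. Now $v$ can be added to the class of slope $\sigma$ and colour $1$, giving an independent set of weight $1+w(v)>1$, a contradiction.
\end{proof}

\section{Upper bound for separated slopes}\label{sec:separated}

In this section, we prove Theorem~\ref{thm:separated}. Throughout, $\Ss$ is a $D$-separated family with clique number at most $\omega$, and implicit constants depend only on $\omega$. There are at most $D$ slopes. We repeatedly use that $\sin(\pi/D)\ge2/D$ and $\sin(\pi/(2D))\ge1/D$. The latter implies the following.
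\begin{itemize}
\item[$(\ast)$] For any line, at most one slope of $\Ss$ makes with it an angle whose sine is less than $1/D$.
\end{itemize}
We also use that the chromatic number of a union of graphs on one vertex set is at most the product of their chromatic numbers.

\subsection{Segments near a point}

Rok and Walczak~\cite{RW} proved that for every $\omega$ there is $b_\omega$ with the following property. If a finite family of curves in a closed half-plane has clique number at most $\omega$, and each curve meets the boundary in exactly one point, which is an endpoint of it, then the family can be properly coloured with $b_\omega$ colours.

Consequently, the members of $\Ss$ that meet a fixed line can be coloured with $c_\omega=\omega b_\omega^2$ colours. Indeed, their intersection graph is the union of three graphs, given by their parts in the two closed half-planes (ignoring parts contained in the line) and by their traces on the line. The last of these is an interval graph.

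We combine this with the halving argument that underlies the $O(\log n)$ bound for the chromatic number of $n$ segments of bounded clique number (see~\cite{McG} for the triangle-free case).

\begin{lemma}\label{lem:point}
Let $z$ be a point and let $\Ss'\subseteq\Ss$. If every $s\in\Ss'$ is contained in the disc of radius $17D|s|$ about $z$, then $\chi(G(\Ss'))=O(\log D)$.
\end{lemma}

\begin{proof}
Choose $m$ with $128D^2\le2^m<256D^2$. Draw $2^m$ equally spaced closed rays from $z$, numbered $1,\dots,2^m$ in cyclic order.

A segment $s$ that avoids all the rays lies in one of the open sectors between them. Each of its points is within $17D|s|\pi/2^m$ of the line bisecting that sector. So the sine of the angle between $s$ and this line is at most $34\pi D/2^m<1/D$. By $(\ast)$, such segments in the same sector are parallel. Hence $\omega$ colours suffice for all segments that avoid the rays.

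The \emph{type} of any other segment is the largest $i$ such that it meets a ray whose number is divisible by $2^i$. All segments of type $m$ meet the same ray. For $i<m$, delete from the plane the rays with numbers divisible by $2^{i+1}$. Each segment of type $i$ lies in one of the resulting regions, and meets the unique ray in this region whose number is an odd multiple of $2^i$. Thus $c_\omega$ colours suffice for each type.
\end{proof}

\subsection{Arms and squares}

An \emph{arm} of $s\in\Ss$ in the direction of a unit vector $u$ is a subsegment of a member of $\Ss$ that starts at a point of $s$ and runs in direction $u$. The \emph{reach} of $s$ in direction $u$ is the greatest length of such an arm, or $0$ if there is none. At most $2D$ directions occur. Put $q=2\omega+3$, and let $r(s)$ be the $q$th largest reach of $s$, counted over directions. In particular, $r(s)=0$ if fewer than $q$ directions have positive reach.

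Call an edge $sx$ of $G(\Ss)$ \emph{unbalanced} if $|x|>2r(s)$ or $|s|>2r(x)$, and \emph{balanced} otherwise.

\begin{lemma}\label{lem:unbalanced}
The graph formed by the unbalanced edges has chromatic number $O(\log D)$.
\end{lemma}

\begin{proof}
Let $\Sigma(s)$ be the set of slopes of the directions in which $s$ has reach greater than $r(s)$. Then $|\Sigma(s)|\le q-1$. A neighbour $x$ of $s$ contains an arm of $s$ of length at least $|x|/2$. So if $|x|>2r(s)$, then the slope of $x$ is in $\Sigma(s)$.

We use a standard cover-free family. There are $O(\log D)$ sets $X_1,X_2,\dots$ of slopes such that, for every slope $\sigma$ and every set $\Sigma$ of at most $q-1$ other slopes, some $X_i$ contains $\sigma$ and is disjoint from $\Sigma$. Indeed, a uniformly random set serves a given pair $(\sigma,\Sigma)$ with probability at least $2^{-q}$, and there are at most $(D+1)^q$ pairs, so a union bound applies.

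Give a segment $s$ of slope $\sigma$ two labels: its colour in a proper $\omega$-colouring of the segments of slope $\sigma$, and an index $i$ that serves $(\sigma,\Sigma(s)\setminus\{\sigma\})$. The ends of an unbalanced edge differ in the first label if they are parallel, and in the second otherwise.
\end{proof}

For the balanced edges, we use the well-known shifted dyadic grids. For $\tau\in\{0,1,2\}$ and $k\in\mathbb Z$, cut both axes into half-open intervals at the points $2^k(j+(-1)^k\tau/3)$, $j\in\mathbb Z$. The products of these intervals are the squares of side $2^k$ in \emph{grid $\tau$}. The cut points for $k$ are also cut points for $k-1$, so two squares in one grid are nested or disjoint. Write $\ell(T)$ for the side of a square $T$.

Given $s$, let $B(s)$ be the closed disc of radius $D|s|$ about its midpoint, and choose $k$ with $6D|s|<2^k\le12D|s|$. The cut points of the three grids at this scale partition $(2^k/3)\mathbb Z$, so each coordinate projection of $B(s)$ contains at most one of them. Hence, in at least one grid, there is a square $Q(s)$ with
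\[
B(s)\subseteq Q(s)\qquad\text{and}\qquad\ell(Q(s))\le12D|s|.
\]
Choose one such grid and square for each $s$.

Now fix a grid and consider only the segments assigned to it; arms and reaches still refer to all of $\Ss$. Let $\Tt$ be the finite set of its squares that contain some $Q(s)$ and have side at most $\max_s\ell(Q(s))$. Inclusion makes $\Tt$ a rooted forest. Define
\[
J(s)=\{Q(s)\}\cup\{T\in\Tt: Q(s)\subseteq T\text{ and }\ell(T)\le24Dr(s)\},
\]
a path going upwards from $Q(s)$. If $sx$ is a balanced edge, then $Q(s)$ and $Q(x)$ are nested, say $Q(s)\subseteq Q(x)$. Since $\ell(Q(x))\le12D|x|\le24Dr(s)$, we have
\begin{equation}\label{eq:path}
Q(x)\in J(s).
\end{equation}
The key point is that the paths through a given square cannot branch much.

\begin{lemma}\label{lem:width}
There is $W=D^{O(1)}$ such that, for every $T\in\Tt$, any collection of pairwise disjoint squares $Q(s)$ with $T\in J(s)$ has at most $W$ members.
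\end{lemma}

\begin{proof}
We may assume that the collection has at least two members. Then none equals $T$, so $\ell(T)\le24Dr(s)$ for each of them. Choose $k$ with $24D^2\le2^k<48D^2$, and divide $T$ into $4^k$ \emph{cells}, which are grid squares of side $\ell=\ell(T)/2^k$. Note that $D\ell\le r(s)$.

At most $4^k$ squares of the collection contain a cell. Each other square $Q(s)$ lies in a cell. Label it by that cell and by a set $U$ of $q$ directions in which $s$ has reach at least $r(s)$. There are at most $4^k(2D)^q$ labels, so it suffices to bound the number of squares with one label by a constant.

Let $s_1,s_2,\dots$ be the segments with a given label, and let $v_{ij}$ be the vector from the midpoint of $s_i$ to that of $s_j$. The discs $B(s_i)$ are disjoint, so
\begin{equation}\label{eq:far}
|v_{ij}|\ge D(|s_i|+|s_j|).
\end{equation}
Colour each pair $i<j$ by the following function on $U$. Its value at $u$ is the sign of $\det(v_{ij},u)$ if $|\det(v_{ij},u)|\ge|v_{ij}|/D$, and is $0$ otherwise. By $(\ast)$, the value $0$ occurs at most twice.

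There are at most $3^q$ colours. If the number of segments exceeds a constant depending on $\omega$, Ramsey's theorem gives $\omega+1$ of them, say $s_1,\dots,s_{\omega+1}$, with all pairs of the same colour. As $q-2=2\omega+1$, some $\omega+1$ directions receive the same nonzero sign. Reversing the order of the segments if necessary, we may assume that this sign is positive. These directions lie in an open half-plane, so we can number them $u_1,\dots,u_{\omega+1}$ with $\det(u_i,u_j)>0$ for $i<j$. By separation, $\det(u_i,u_j)\ge2/D$.

Take an arm of $s_i$ in direction $u_i$ of length at least $D\ell$, and let $p_i\in s_i$ be its starting point. Let $i<j$. By~\eqref{eq:far}, the vector $p_j-p_i$ differs from $v_{ij}$ by less than $|v_{ij}|/D$. Hence both
\[
a=\frac{\det(p_j-p_i,u_j)}{\det(u_i,u_j)}\qquad\text{and}\qquad b=\frac{\det(p_j-p_i,u_i)}{\det(u_i,u_j)}
\]
are positive. Since $p_i$ and $p_j$ lie in one cell, $a,b\le\sqrt2\,\ell\cdot D/2<D\ell$. Also $p_i+au_i=p_j+bu_j$, so the two arms intersect. The $\omega+1$ arms have distinct slopes, and therefore belong to distinct, pairwise intersecting members of $\Ss$. This is a contradiction.
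\end{proof}

\subsection{Colouring the balanced edges}

We cut $\Tt$ into subtrees with few leaves, and cut these into chains by a heavy-path argument. Decompositions of the latter kind were used for geometric colouring problems by Krawczyk, Pawlik and Walczak~\cite{KPW}.

\begin{proof}[Proof of Theorem~\ref{thm:separated}]
By Lemma~\ref{lem:unbalanced}, it suffices to colour the graph of balanced edges with $O((\log D)^2)$ colours. We use separate colours for the three grids, so fix one of them.

For a root $T$ of $\Tt$, the \emph{piece} of $T$ consists of $T$ and all squares below $T$ that lie on a path $J(s)$ containing $T$. It is a subtree rooted at $T$. Its leaves are pairwise disjoint, and each leaf other than $T$ is a square $Q(s)$ with $T\in J(s)$. By Lemma~\ref{lem:width}, it has at most $W$ leaves. The pieces of the roots form generation $1$. Delete them, define generation $2$ in the same way from the roots of the remaining forest, and continue until $\Tt$ is partitioned into pieces.

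Follow a path $J(s)$ downwards from its top. If it leaves its first piece, it enters the root of a piece of the next generation, and by definition it stays in that piece. Split the segments $s$ into two classes, according to the parity of the generation containing $Q(s)$. By~\eqref{eq:path}, the ends of a balanced edge within one class have their squares in the same piece.

Define the \emph{order} of a square to be $\lfloor\log y\rfloor$, where $y$ is the number of leaves of its piece that it contains. There are at most $1+\log W$ orders. Within a piece, a square of order $i$ cannot contain two disjoint squares of order $i$. So the squares of order $i$ in a piece form chains, one inside each maximal such square, and squares in different chains are disjoint.

Split the two classes further according to the order of $Q(s)$. This gives $O(\log D)$ classes. Within each of them, every component of the graph of balanced edges consists of segments whose squares lie in one chain. These squares have a common point $z$. Since $Q(s)$ has diameter at most $12\sqrt2D|s|<17D|s|$, Lemma~\ref{lem:point} colours each component with $O(\log D)$ colours. Using separate colours for the classes completes the proof.
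\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} determines the least independence number of an $n$-vertex graph in $d$-DIR with clique number $\omega$ asymptotically, but it does not determine the second-order term. Consider triangle-free graphs and a fixed $d\ge2$. Applying the lower bound of~\cite{CCPW} to the two most frequent slopes shows that the least independence number exceeds $n/(2d)$ by $\Omega(\sqrt n)$. This is sharp for $d=2$. For $d\ge3$, we have only the upper bound $O(n/(\log n)^{1/d})$. Is the excess $n^{1-o(1)}$ already for three slopes?

It would also be interesting to find the largest chromatic number for $d$ evenly spaced directions and fixed $\omega\ge2$. It tends to infinity with $d$, because the graph of a regular family is unchanged by small rotations of its couples. We have no reason to think that the exponent $3$ in Theorem~\ref{thm:separated} is optimal. Finally, what is the smallest $d$ for which some set of $d$ slopes admits no triangle-free graph of chromatic number $2d$? It is at least $4$, and Theorem~\ref{thm:separated} shows that it is finite.

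\end{document}
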